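\documentclass[11pt, a4paper]{article}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\numberwithin{equation}{section}

\newcommand{\dee}{{\rm d}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}_{\Omega}}
\newcommand{\RL}{\partial_t^{\alpha}}

\begin{document}
\title{Asymptotic Profiles for\\
Time-Fractional Nonlinear Diffusion Equations\\
via a Tauberian Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ be a nonnegative solution of $\RL(u-u_0)=\Delta u^m$, $0<\alpha<1$, $m>0$,
in a bounded domain with zero boundary values.
By an entropy method, Kametaka recently proved that $t^{\frac{\alpha}{m}}u$ converges in $L^p$, $p<\infty$,
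to the solution $S$ of $-\Delta S^m=u_0/\Gamma(1-\alpha)$.
We give a short proof of this theorem.
Integrating the equation once in time identifies the limit of the time averages of $t^\alpha u^m$,
and for $m\ne1$ the B\'enilan--Crandall monotonicity removes the averaging.
For $m=1$ the result is read off from the subordination formula.
The proof uses no entropy, no fractional ODE and no previously known decay estimate for $u$,
and it also gives uniform convergence with a rate.
\end{abstract}

\section{Introduction}
\label{Section:1}
We study, for large times, nonnegative solutions of the Cauchy--Dirichlet problem
\begin{equation}
\label{P}\tag{P}
	\left\{
	\begin{array}{ll}
	\RL(u-u_0)=\Delta u^m & \mbox{in $\Omega\times(0,\infty)$},\vspace{3pt}\\
	u=0 & \mbox{on $\partial\Omega\times(0,\infty)$},\vspace{3pt}\\
	u(\cdot,0)=u_0\ge0 & \mbox{in $\Omega$}
	\end{array}
	\right.
\end{equation}
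in a smooth bounded domain $\Omega\subset\R^N$, $N\ge3$, with exponents $0<\alpha<1$ and $m>0$.
The Riemann--Liouville derivative is $\RL f:=\frac{\dee}{\dee t}(g_{1-\alpha}*f)$, where
$$
	g_\beta(t):=\frac{t^{\beta-1}}{\Gamma(\beta)},
	\qquad
	(g*f)(t):=\int_0^tg(t-s)f(s)\,\dee s.
$$
We write $c_\alpha:=1/\Gamma(1-\alpha)$ and $\|\cdot\|_p:=\|\cdot\|_{L^p(\Omega)}$.
Solutions are understood as in \cite{A,BGI,K}.

\begin{definition}
\label{Definition:1.1}
	A nonnegative function $u$ is an $H^{-1}$-solution of \eqref{P} if, for each $T>0$,
	\begin{itemize}
	\item[{\rm(i)}]
	$u\in L^2(0,T;H^{-1}(\Omega))$ and $u^m\in L^2(0,T;H_0^1(\Omega))$;
	\item[{\rm(ii)}]
	$g_{1-\alpha}*[u-u_0]$ belongs to $H^1(0,T;H^{-1}(\Omega))$ and vanishes at $t=0$;
	\item[{\rm(iii)}]
	$\RL(u-u_0)(t)=\Delta u^m(t)$ in $H^{-1}(\Omega)$ for a.e. $t\in(0,T)$.
	\end{itemize}
\end{definition}

Well-posedness in this class comes from the theory of fractional gradient flows
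of Akagi \cite{A} and of Li and Liu \cite{LL}; for bounded data see also \cite{KK,WWZ}.
Each nonnegative $u_0\in L^{m+1}(\Omega)\cap H^{-1}(\Omega)$ gives rise to exactly one $H^{-1}$-solution
\begin{equation}
\label{eq:1.1}
	u\in L^\infty(0,\infty;L^{m+1}(\Omega)\cap H^{-1}(\Omega))\cap C([0,\infty);H^{-1}(\Omega)),
\end{equation}
and Bonforte, Gualdani, and Ibarrondo \cite{BGI} showed that ordered data give ordered solutions.

As for large times, optimal decay rates for time-fractional equations in bounded domains
were found by Vergara and Zacher \cite{VZ}.
For \eqref{P}, it is shown in \cite{BGI} that the $L^p$-norms of a nontrivial solution
with sufficiently integrable datum are of exact order $t^{-\alpha/m}$.
That paper also remarks informally that $u^m$ behaves like the Green potential of $u_0$.
For $m=1$ in the whole space, Cort\'azar, Quir\'os, and Wolanski \cite{CQW}
identified the local limit of $t^\alpha u$ as a multiple of the Newtonian potential of $u_0$.
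The situation for $\alpha=1$ is different: there the limit profile is that of a separable solution
(see \cite{AP,V} for $m>1$ and \cite{BGV} for $(N-2)/(N+2)<m<1$).

The profile for \eqref{P} was determined by Kametaka \cite{K}, whose proof is the only earlier one known to us.
It derives a fractional differential inequality for a relative entropy of $t^{\alpha/m}u$,
using Yosida approximations, nonlocal chain and product rules, and the decay estimate of \cite{BGI}.
The entropy is then compared with solutions of fractional ODEs in four separate ranges of $m$,
two of which require the construction of new barriers.
Our purpose is to prove the theorem without these tools. The argument also reaches the endpoint $p=\infty$.

\begin{theorem}
\label{Theorem:1.1}
	Let $0<\alpha<1$, $m>0$, $N\ge3$, and let $0\le u_0\in L^{p_0}(\Omega)\cap H^{-1}(\Omega)$,
	where $p_0\ge m+1$ and $p_0>N/2$.
	Denote by $u$ the $H^{-1}$-solution of \eqref{P} in the class \eqref{eq:1.1},
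	and define $S\ge0$ by
	\begin{equation}
	\label{eq:1.2}
		-\Delta S^m=c_\alpha u_0\quad\mbox{in $\Omega$},\qquad S^m\in H_0^1(\Omega).
	\end{equation}
	If $\G$ is the Dirichlet Green function of $\Omega$, then for all $1\le p\le\infty$
	\begin{gather}
	\label{eq:1.3}
		\lim_{t\to\infty}\|t^{\frac{\alpha}{m}}u(t)-S\|_p=0,\\
	\label{eq:1.4}
		\lim_{t\to\infty}\left\|t^\alpha u^m(t)-c_\alpha\int_\Omega\G(\cdot,y)u_0(y)\,\dee y\right\|_p=0.
	\end{gather}
	More precisely, there is a constant $C$ such that, for all $t\ge1$,
	\begin{equation}
	\label{eq:1.5}
		\|t^\alpha u^m(t)-S^m\|_\infty\le C\sqrt{\rho(t)},
		\qquad\mbox{where}\quad
		\rho(t):=\frac1t\int_0^t(1+s)^{-\frac{\alpha}{m}}\,\dee s.
	\end{equation}
\end{theorem}

\begin{remark}
\label{Remark:1.1}
	\begin{itemize}
	\item[{\rm(i)}]
	The condition on $p_0$ is equivalent to the one in \cite{K}.
	Thus \eqref{eq:1.3} and \eqref{eq:1.4} with $p<\infty$ are exactly \cite[Theorem~1.1]{K}.
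	\item[{\rm(ii)}]
	As $t\to\infty$, $\rho(t)$ is of order $t^{-\alpha/m}$, $t^{-1}\log t$, or $t^{-1}$,
	according as $m>\alpha$, $m=\alpha$, or $m<\alpha$.
	For $m\le1$, \eqref{eq:1.5} gives $\|t^{\alpha/m}u(t)-S\|_\infty\le C\sqrt{\rho(t)}$,
	which is the rate obtained in \cite[Section~4]{K} for the $L^2$-norm.
	For $m>1$ it gives the uniform rate $t^{-\alpha/(2m^2)}$,
	whereas \cite{K} obtains $t^{-\alpha/(m^2(m+1))}$ in $L^{m+1}(\Omega)$.
	\end{itemize}
\end{remark}

The idea of the proof is to rescale after integrating in time,
so that $\RL$ never acts on a product.
With $w:=t^\alpha u^m$ and $G:=(-\Delta)^{-1}$, the integrated equation reads
$$
	\int_0^t\bigl(S^m-w(s)\bigr)s^{-\alpha}\,\dee s=(g_{1-\alpha}*Gu)(t).
$$
If $m\ne1$, then $w$ multiplied by a suitable power of $t$ is monotone,
so $w(t)$ is controlled by the averages of $w$ just before and just after $t$.
We use this twice.
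First, the right-hand side is nonnegative, and hence $w$ is bounded.
Consequently $u$ decays, the right-hand side is $o(t^{1-\alpha})$, and hence $w\to S^m$.

The ingredients are known.
The monotonicity comes from the scaling argument of B\'enilan and Crandall \cite{BC}.
It is a standard tool for the asymptotics when $\alpha=1$ and $m>1$ (see \cite{V}),
and for \eqref{P} it is due to \cite[Theorem~1.3]{BGI}.
Combining it with $G$ to bound $u$ from above is the Green function method of Bonforte and V\'azquez \cite{BV},
which was adapted to \eqref{P} in \cite[Theorem~1.4]{BGI}; our first step is a version of that argument.
The passage from averages to values follows the proof of the monotone density theorem \cite[Theorem~1.7.2]{BGT},
and for $m=1$ we use the subordination formula (see \cite{Ba}).
What we add is the observation that the upper bound, inserted back into the integrated equation,
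already determines the limit.
The only result on the nonlinear problem that the proof quotes is the comparison principle,
which also underlies the decay estimate used in \cite{K}.

Section~\ref{Section:2} fixes the background material,
and Section~\ref{Section:3} contains the Tauberian estimate.
Theorem~\ref{Theorem:1.1} is proved in Section~\ref{Section:4}, first for $m\ne1$ and then for $m=1$.

\section{Preliminaries}
\label{Section:2}
The letter $C$ stands for positive constants independent of the space and time variables
and of the parameter $h$ below.
Inequalities between functions on $\Omega$ hold almost everywhere,
and monotonicity in time refers to this order.
Time integrals are Bochner integrals, so they preserve the order.
Solutions are always taken in the class \eqref{eq:1.1}.
By weak compactness, $u(t)$ is then a nonnegative element of $L^{m+1}(\Omega)$ for every $t$.

The Green operator $G=(-\Delta)^{-1}:H^{-1}(\Omega)\to H_0^1(\Omega)$ is an isomorphism,
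and it preserves nonnegativity by the weak maximum principle.
Since $0\le\G(x,y)\le C|x-y|^{2-N}$ and $p_0>N/2$, H\"older's inequality gives
\begin{equation}
\label{eq:2.1}
	\|Gf\|_\infty=\left\|\int_\Omega\G(\cdot,y)f(y)\,\dee y\right\|_\infty\le C\|f\|_{p_0},
	\qquad f\in L^{p_0}(\Omega).
\end{equation}
In particular, the function defined by \eqref{eq:1.2} satisfies
\begin{equation}
\label{eq:2.2}
	S^m=c_\alpha Gu_0=c_\alpha\int_\Omega\G(\cdot,y)u_0(y)\,\dee y\in L^\infty(\Omega).
\end{equation}

Next we state the comparison principle and derive from it the monotonicity formula of \cite[Theorem~1.3]{BGI}.

\begin{proposition}
\label{Proposition:2.1}
{\rm\cite[Theorem~1.2]{BGI}}
	Let $u$ and $\tilde u$ be $H^{-1}$-solutions of \eqref{P}
	with data $u_0,\tilde u_0\in L^{m+1}(\Omega)\cap H^{-1}(\Omega)$.
	If $0\le u_0\le\tilde u_0$, then $u(t)\le\tilde u(t)$ for every $t>0$.
\end{proposition}

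\begin{lemma}
\label{Lemma:2.1}
	Let $u$ be as in Theorem~$\ref{Theorem:1.1}$ with $m\ne1$,
	and put $\kappa:=\alpha/(m-1)$ and $w(t):=t^\alpha u^m(t)$.
	Then $t\mapsto t^\kappa w(t)$ is nondecreasing if $m>1$ and nonincreasing if $m<1$.
\end{lemma}
{\bf Proof.}
Let $\lambda>1$ and $u_\lambda(t):=\lambda^\kappa u(\lambda t)$. A change of variables shows that
$$
	\bigl(g_{1-\alpha}*[u_\lambda-\lambda^\kappa u_0]\bigr)(t)
	=\lambda^{\kappa+\alpha-1}\bigl(g_{1-\alpha}*[u-u_0]\bigr)(\lambda t).
$$
Since $\kappa+\alpha=\kappa m$, it follows that $u_\lambda$ is the $H^{-1}$-solution with datum $\lambda^\kappa u_0$.
By Proposition~\ref{Proposition:2.1}, $u_\lambda\ge u$ if $\kappa>0$, and $u_\lambda\le u$ if $\kappa<0$.
Thus $t^\kappa u(t)$ is monotone in the stated direction, and so is its $m$-th power $t^\kappa w(t)$.
$\Box$
\bigskip

The remaining facts are needed only for $m=1$. The Mittag-Leffler and Wright functions
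$$
	E_\alpha(z):=\sum_{k=0}^\infty\frac{z^k}{\Gamma(\alpha k+1)},
	\qquad
	M_\alpha(z):=\sum_{k=0}^\infty\frac{(-z)^k}{k!\,\Gamma(1-\alpha-\alpha k)}
$$
are entire, $M_\alpha$ is a bounded probability density on $[0,\infty)$, and
\begin{equation}
\label{eq:2.3}
	E_\alpha(-z)=\int_0^\infty M_\alpha(r)e^{-zr}\,\dee r,\qquad z\ge0
\end{equation}
(see \cite{MMP}). As $M_\alpha$ is smooth and bounded on $[0,\infty)$ and $M_\alpha(0)=c_\alpha$, we have
\begin{equation}
\label{eq:2.4}
	|M_\alpha(r)-c_\alpha|\le Cr,\qquad r\ge0.
\end{equation}

\section{A Tauberian estimate}
\label{Section:3}
The following lemma recovers a function from its time averages. It makes no use of the equation.

\begin{lemma}
\label{Lemma:3.1}
	Let $\kappa\in\R$ and $0\le\ell\in L^1(\Omega)$.
	Let $w:(0,\infty)\to L^1(\Omega)$ be nonnegative, with $s^{-\alpha}w\in L^1_{\loc}([0,\infty);L^1(\Omega))$,
	and suppose that $s\mapsto s^\kappa w(s)$ is nondecreasing or nonincreasing. Put
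	$$
		R(\tau):=\int_0^\tau\bigl(\ell-w(s)\bigr)s^{-\alpha}\,\dee s.
	$$
	Then, for all $t>0$ and $0<h\le1/2$,
	\begin{equation}
	\label{eq:3.1}
		|w(t)-\ell|\le Ch\ell+\frac{C}{ht^{1-\alpha}}\max_{\tau\in\{t-ht,\,t,\,t+ht\}}|R(\tau)|
		\quad\mbox{in $\Omega$},
	\end{equation}
	where $C$ depends only on $\kappa$.
\end{lemma}
{\bf Proof.}
Let $A_-$ and $A_+$ be the averages of $w$ over $I_-:=(t-ht,t)$ and $I_+:=(t,t+ht)$
with respect to the measure $s^{-\alpha}\dee s$.
Both intervals have measure at least $ht^{1-\alpha}/2$,
and the integral of $\ell-w$ over each of them is a difference of two values of $R$. Hence
$$
	|A_\pm-\ell|\le D:=\frac{4}{ht^{1-\alpha}}\max_{\tau\in\{t-ht,\,t,\,t+ht\}}|R(\tau)|.
$$
For $s\in I_-\cup I_+$ we have $q^{-1}\le(s/t)^\kappa\le q$, where $q:=(1-h)^{-|\kappa|}$.
If $s^\kappa w(s)$ is nondecreasing, then $w(t)\ge q^{-1}w(s)$ for $s\in I_-$ and $w(t)\le qw(s)$ for $s\in I_+$.
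Averaging gives $q^{-1}A_-\le w(t)\le qA_+$.
If $s^\kappa w(s)$ is nonincreasing, the same holds with $A_-$ and $A_+$ exchanged.
In both cases
$$
	q^{-1}(\ell-D)\le w(t)\le q(\ell+D).
$$
Therefore $|w(t)-\ell|\le(q-1)\ell+qD$, and \eqref{eq:3.1} follows from $1\le q\le1+Ch$.
$\Box$

\section{Proof of Theorem~\ref{Theorem:1.1}}
\label{Section:4}
It suffices to prove \eqref{eq:1.5}.
Indeed, $\rho(t)\to0$ and $\Omega$ is bounded, so \eqref{eq:1.5} and \eqref{eq:2.2} give \eqref{eq:1.4}.
They also give \eqref{eq:1.3}, because $r\mapsto r^{1/m}$ is uniformly continuous on bounded subsets of $[0,\infty)$.
In this section $u$ is as in Theorem~\ref{Theorem:1.1} and $w(t):=t^\alpha u^m(t)$.

\subsection{A basic identity}

\begin{lemma}
\label{Lemma:4.1}
	For every $t>0$,
	\begin{equation}
	\label{eq:4.1}
		R(t):=\int_0^t\bigl(S^m-w(s)\bigr)s^{-\alpha}\,\dee s=(g_{1-\alpha}*Gu)(t).
	\end{equation}
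	Moreover, for a.e. $t>0$,
	\begin{equation}
	\label{eq:4.2}
		Gu(t)+(g_\alpha*u^m)(t)=Gu_0.
	\end{equation}
\end{lemma}
{\bf Proof.}
Integrate the equation in Definition~\ref{Definition:1.1}\,(iii) over $(0,t)$, use (ii), and apply $G$.
The result is
\begin{equation}
\label{eq:4.3}
	(g_{1-\alpha}*Gu)(t)+\int_0^tu^m(s)\,\dee s=(g_{1-\alpha}*1)(t)\,Gu_0
	\quad\mbox{in $H_0^1(\Omega)$}.
\end{equation}
This holds for every $t>0$, since all terms are continuous in $t$.
As $u^m(s)=s^{-\alpha}w(s)$ and $g_{1-\alpha}(s)Gu_0=s^{-\alpha}S^m$, it is the same as \eqref{eq:4.1}.
Convolving \eqref{eq:4.3} with $g_\alpha$ and using $g_\alpha*g_{1-\alpha}=1$,
we find $1*[Gu+g_\alpha*u^m-Gu_0]=0$. Differentiation gives \eqref{eq:4.2}.
$\Box$

\subsection{The porous medium and fast diffusion cases $m\ne1$}
By Lemma~\ref{Lemma:2.1}, we may apply Lemma~\ref{Lemma:3.1} to $w$ with $\ell=S^m$.
\medskip

\noindent
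{\it Step 1: boundedness.}
Since $Gu\ge0$ and $w\ge0$, identity \eqref{eq:4.1} shows that
$$
	0\le R(\tau)\le\frac{\tau^{1-\alpha}}{1-\alpha}S^m,\qquad\tau>0.
$$
Then \eqref{eq:3.1} with $h=1/2$ gives $w(t)\le CS^m$. As $S$ is bounded,
\begin{equation}
\label{eq:4.4}
	\|u(t)\|_\infty\le Ct^{-\frac{\alpha}{m}},\qquad t>0.
\end{equation}

\noindent
{\it Step 2: convergence.}
For $s\le1$ we use $Gu(s)\le Gu_0\le C$, which follows from \eqref{eq:4.2} and \eqref{eq:2.2}.
For $s\ge1$ we use \eqref{eq:4.4} and \eqref{eq:2.1}. Together they yield
\begin{equation}
\label{eq:4.5}
	0\le Gu(s)\le C(1+s)^{-\frac{\alpha}{m}},\qquad\mbox{a.e. $s>0$}.
\end{equation}
We insert this into \eqref{eq:4.1}.
Since $(\tau-s)^{-\alpha}$ increases with $s$ while $(1+s)^{-\alpha/m}$ decreases,
the mean of their product over $(0,\tau)$ is at most the product of their means (Chebyshev's integral inequality).
Thus
$$
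	0\le R(\tau)\le C\int_0^\tau(\tau-s)^{-\alpha}(1+s)^{-\frac{\alpha}{m}}\,\dee s
	\le C\tau^{1-\alpha}\rho(\tau).
$$
The function $\rho$ is decreasing and $t\rho(t)$ is increasing,
so $\rho(\tau)\le\rho(t/2)\le2\rho(t)$ for $\tau\ge t/2$.
Hence \eqref{eq:3.1} gives
$$
	\|w(t)-S^m\|_\infty\le C\left(h+\frac{\rho(t)}{h}\right),
	\qquad t>0,\quad 0<h\le\frac12.
$$
Since $0<\rho\le1$, we may take $h=\frac12\sqrt{\rho(t)}$. This proves \eqref{eq:1.5} for $m\ne1$.
$\Box$

\begin{remark}
\label{Remark:4.1}
	If $u_0\not\equiv0$, Hopf's lemma gives $G1\le C\,{\rm dist}(\cdot,\partial\Omega)\le CGu_0$.
	The right-hand side of \eqref{eq:4.5} can then be replaced by $C(1+s)^{-\alpha/m}S^m$.
	Since \eqref{eq:3.1} is a pointwise estimate, Step~$2$ also proves convergence in relative error for $m\ne1$:
	$$
		\left\|\frac{t^\alpha u^m(t)}{S^m}-1\right\|_\infty\le C\sqrt{\rho(t)},\qquad t>0.
	$$
\end{remark}

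\subsection{The linear case $m=1$}
Here $p_0\ge2$, so $u_0\in L^2(\Omega)$.
Let $\{\phi_k\}$ be an orthonormal basis of $L^2(\Omega)$ of Dirichlet eigenfunctions of $-\Delta$,
with eigenvalues $\lambda_k\ge\lambda_1>0$, and let $e^{s\Delta}$ be the Dirichlet heat semigroup.
Testing \eqref{eq:4.2} with $\lambda_k\phi_k$, we see that the continuous function
$a_k(t):=\int_\Omega u(t)\phi_k\,\dee x$ solves $a_k+\lambda_kg_\alpha*a_k=a_k(0)$.
Iterating this equation gives the familiar formula $a_k(t)=E_\alpha(-\lambda_kt^\alpha)a_k(0)$.
We apply \eqref{eq:2.3} with the substitution $r=st^{-\alpha}$ and compare Fourier coefficients to obtain
$$
	t^\alpha u(t)=\int_0^\infty M_\alpha(st^{-\alpha})\,e^{s\Delta}u_0\,\dee s,
	\qquad
	S=c_\alpha Gu_0=\int_0^\infty c_\alpha\,e^{s\Delta}u_0\,\dee s
$$
in $L^2(\Omega)$. Subtracting and using \eqref{eq:2.4}, we get
$$
	\|t^\alpha u(t)-S\|_\infty\le Ct^{-\alpha}\int_0^\infty s\,\|e^{s\Delta}u_0\|_\infty\,\dee s.
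$$
The last integral is finite.
Indeed, the Gaussian bound for the heat kernel gives
$\|e^{s\Delta}u_0\|_\infty\le Cs^{-N/(2p_0)}\le Cs^{-1}$ for $s\le1$,
and $\|e^{s\Delta}u_0\|_\infty\le C\|e^{(s-1)\Delta}u_0\|_2\le Ce^{-\lambda_1s}$ for $s\ge1$.
Finally, $t^{-\alpha}\le2(1+t)^{-\alpha}\le2\rho(t)\le2\sqrt{\rho(t)}$ for $t\ge1$.
Hence \eqref{eq:1.5} holds for $m=1$ as well, and Theorem~\ref{Theorem:1.1} is proved.
$\Box$

\begin{thebibliography}{99}

\bibitem{A}
G. Akagi,
{\it Fractional flows driven by subdifferentials in Hilbert spaces},
Israel J. Math. {\bf 234} (2019), 809--862.

\bibitem{AP}
D. G. Aronson and L. A. Peletier,
{\it Large time behaviour of solutions of the porous medium equation in bounded domains},
J. Differential Equations {\bf 39} (1981), 378--412.

\bibitem{Ba}
E. Bazhlekova,
{\it Subordination principle for fractional evolution equations},
Fract. Calc. Appl. Anal. {\bf 3} (2000), 213--230.

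\bibitem{BC}
Ph. B\'enilan and M. G. Crandall,
{\it Regularizing effects of homogeneous evolution equations},
in: Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, Baltimore, 1981, 23--39.

\bibitem{BGT}
N. H. Bingham, C. M. Goldie, and J. L. Teugels,
{\it Regular Variation},
Cambridge Univ. Press, Cambridge, 1987.

\bibitem{BGV}
M. Bonforte, G. Grillo, and J. L. V\'azquez,
{\it Behaviour near extinction for the fast diffusion equation on bounded domains},
J. Math. Pures Appl. {\bf 97} (2012), 1--38.

\bibitem{BGI}
M. Bonforte, M. Gualdani, and P. Ibarrondo,
{\it Time-fractional porous medium type equations. Sharp time decay and regularization},
Calc. Var. Partial Differential Equations; theorem numbers refer to arXiv:2401.03234.

\bibitem{BV}
M. Bonforte and J. L. V\'azquez,
{\it A priori estimates for fractional nonlinear degenerate diffusion equations on bounded domains},
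Arch. Ration. Mech. Anal. {\bf 218} (2015), 317--362.

\bibitem{CQW}
C. Cort\'azar, F. Quir\'os, and N. Wolanski,
{\it A heat equation with memory: large-time behavior},
J. Funct. Anal. {\bf 281} (2021), 109174.

\bibitem{K}
M. Kametaka,
{\it Large-time behavior and asymptotic profiles for time-fractional nonlinear diffusion equations via entropy methods},
preprint (2026), arXiv:2611.09858.

\bibitem{KK}
M. Kametaka and T. Kawakami,
{\it Existence and uniqueness of $L^1$-solutions to time-fractional nonlinear diffusion equations},
preprint (2026), arXiv:2601.15618.

\bibitem{LL}
L. Li and J.-G. Liu,
{\it A discretization of Caputo derivatives with application to time fractional SDEs and gradient flows},
SIAM J. Numer. Anal. {\bf 57} (2019), 2095--2120.

\bibitem{MMP}
F. Mainardi, A. Mura, and G. Pagnini,
{\it The $M$-Wright function in time-fractional diffusion processes: a tutorial survey},
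Int. J. Differ. Equ. {\bf 2010} (2010), Article ID 104505.

\bibitem{V}
J. L. V\'azquez,
{\it The Dirichlet problem for the porous medium equation in bounded domains. Asymptotic behavior},
Monatsh. Math. {\bf 142} (2004), 81--111.

\bibitem{VZ}
V. Vergara and R. Zacher,
{\it Optimal decay estimates for time-fractional and other nonlocal subdiffusion equations via energy methods},
SIAM J. Math. Anal. {\bf 47} (2015), 210--239.

\bibitem{WWZ}
P. Wittbold, P. Wolejko, and R. Zacher,
{\it Bounded weak solutions of time-fractional porous medium type and more general nonlinear and degenerate evolutionary integro-differential equations},
J. Math. Anal. Appl. {\bf 499} (2021), 125007.

\end{thebibliography}

\end{document}
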